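# A short proof of Opdam's theorem on the central support of the Plancherel measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opdam proved that the central support of the Plancherel measure of an affine Hecke algebra is the union of the tempered residual cosets. He also proved that residual cosets have pole order equal to their codimension, and that their tempered forms are not nested. We give a short, classification-free proof for all root data and all positive parameters. Starting from the generating function of the trace, the main tools are the Stone–Weierstrass theorem and the residue theorem for simple poles in one variable.

## 1. Introduction

### Notation

Let $(X,R,Y,R^\vee)$ be a reduced based root datum, not necessarily semisimple, with Weyl group $W$ and longest element $w_0$. Let $\mathcal H$ be the affine Hecke algebra of $W\ltimes X$ with arbitrary parameters $q(s)>0$. Its normalized basis $(e_g)$ satisfies $(e_s-q(s)^{1/2})(e_s+q(s)^{-1/2})=0$. The involution is $e_g^*=e_{g^{-1}}$, and the trace is $\tau(e_g)=\delta_{g,1}$.

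The Bernstein elements $\theta_x$, $x\in X$, span a subalgebra $\mathcal A$, which we identify with $\mathbb C[T]$ for $T=\operatorname{Hom}(X,\mathbb C^\times)$. Consider the $W$-invariant rational function

$$
\mu=q(w_0)^{-1}\prod_{\alpha\in R}\frac{1-\alpha}{1-u_\alpha^{-1}\alpha}\cdot\frac{1+\alpha}{1+v_\alpha^{-1}\alpha}. \tag{1}
$$

In terms of the root labels of [O1], $u_\alpha=q_{\alpha^\vee}q_{\alpha^\vee/2}^{1/2}$ and $v_\alpha=q_{\alpha^\vee/2}^{1/2}$. We omit the second fraction when $v_\alpha=1$, which always holds unless $\alpha^\vee\in2Y$. By a *factor* we mean one of the binomials in (1).

A *coset* is a translate $L$ of a connected subtorus $T^L\subset T$. We use the following terms.

- The *pole order* $i_L$ is the number of denominator factors vanishing identically on $L$, minus the number of numerator factors doing so.
- Deleting all these factors from (1) and restricting to $L$ gives a nonzero rational function $\mu^L$ on $L$.
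- A *flat* is a connected component of an intersection of zero sets of denominator factors. We count $T$ as a flat. Flats are cosets, and there are finitely many.
- A *residual coset* is a flat $L$ with $i_L\ge\operatorname{codim}L$. The set of residual cosets is $\mathcal L$.

Give $V=\operatorname{Hom}(X,\mathbb R)$ a $W$-invariant inner product, and let $\ell=\log|\cdot|:T\to V$. For $p$ in the affine subspace $\ell(L)$, put $L_p=L\cap\ell^{-1}(p)$. This is a translate of the maximal compact subgroup of $T^L$, and $\int_{L_p}$ denotes integration against its invariant probability measure.

The *centre* $c_L$ is the point of $\ell(L)$ nearest to $0$. The *tempered form* of $L$ is $L^t=L_{c_L}$, and $\sigma_L$ is its invariant probability measure.

The *central support* is the image in $W\backslash T$ of the support of the Plancherel measure under the central character map. Let $K\subset T$ be its preimage.

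### The theorem

**Theorem** (Opdam). *There is a unique family of distributions $\mathfrak X_c$ on $T_c$, indexed by the centres of residual cosets, such that*

$$
\operatorname{supp}\mathfrak X_c\subset\bigcup_{L\in\mathcal L,\ c_L=c}L^t,
\qquad
\tau(a)=\sum_c\mathfrak X_c(a|_{T_c})\quad(a\in\mathcal A).
$$

*They are positive measures of the form $\mathfrak X_c=\sum_{c_L=c}\kappa_L\,\mu^L\sigma_L$ with $\kappa_L\in\mathbb Q$. Moreover:*

**(A)** *For each $L\in\mathcal L$ there is $w\in W$ with $wL^t\subset\operatorname{supp}\mathfrak X_{wc_L}$.*

**(B)** *Every coset $L$ satisfies $i_L\le\operatorname{codim}L$, with equality exactly when $L\in\mathcal L$.*

**(C)** *For $L\in\mathcal L$, the function $\mu^L$ is regular on $L^t$. If $M\in\mathcal L$ and $M\ne L$, then $M^t\not\subset L^t$.*

**(S)** *$K=\bigcup_{L\in\mathcal L}L^t$.*

This contains the main theorem of [O3], Theorem 6.1, together with Theorem 7.1 and the smoothness assertion of Corollary 6.2 there.

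### Earlier proofs, and what is new

The first proof [O2] uses the residue method of Heckman and Opdam [HO] and a case-by-case classification of residual cosets. Opdam removed the classification in [O3]. Later accounts [OS, O4, S] quote these results, and I know of no subsequent simplification.

The proof in [O3] first constructs residue distributions of unknown order and describes them by local cycles and boundary values. It shows that they are measures using approximating sequences, an absolute continuity theorem for local traces, and Poénaru's theorem on smooth equivariant maps. It also needs a non-cancellation theorem for multiple residues. These ingredients enter a simultaneous induction on (A), (B) and (C).

What is new here is the proof, which uses none of this machinery. It rests on two observations.

1. The whole algebra $\mathcal A$, although not closed under $*$, is dense in $C(K)$. So $\tau|_{\mathcal A}$ is a uniquely determined measure on $K$ before any residue is taken.
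2. To study one coset $N$, multiply by a polynomial that removes all poles not containing $N$. Each wall crossing then produces exactly one term, so nothing can cancel. A multiple pole is impossible because a measure annihilated by a power of a function is annihilated by the function itself.

Several smaller ideas are borrowed. The comparison of local chambers with Weyl chambers, the passage to a parabolic root subsystem, and the deduction of (C) from integrability come from [O3]. The final contour shift and the uniqueness argument follow [HO, O2]. Lemma 1 is an instance of the Shilov–Bishop form of the Stone–Weierstrass theorem [B]. Expressing residues as jumps across walls is familiar from the theory of hyperplane arrangements; see [BV]. All these steps are proved below.

### Background

We use three facts about $\mathcal H$, which are also the starting point of both earlier proofs. Write $t^*=\bar t^{-1}$ for $t\in T$.

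**(F1) The centre** [O1, Theorems 1.9 and 1.11, Proposition 1.12]. The algebra $\mathcal H$ is finite over its centre $\mathcal Z=\mathcal A^W$, and $\theta_x^*=e_{w_0}\theta_{-w_0x}e_{w_0}^{-1}$. Hence $z^*(t)=\overline{z(t^*)}$ for $z\in\mathcal Z$.

**(F2) The abstract Plancherel theorem** [D, §8.8]. The irreducible representations $\pi$ of the reduced $C^*$-algebra of $\mathcal H$ are finite-dimensional. The Plancherel measure is the positive measure on its dual such that $\tau=\int\operatorname{tr}\pi\,d\mathrm{Pl}(\pi)$.

Let $\nu$ be the image in $W\backslash T$ of the probability measure $\dim\pi\,d\mathrm{Pl}(\pi)$. The dual is quasi-compact and the central character map is continuous. Thus $K$ is compact and $\operatorname{supp}\nu=W\backslash K$.

**(F3) The generating function** [O1, Theorem 1.14]. The series $\sum_x\tau(\theta_x)x(t)^{-1}$ is the expansion of $\mu$ as a power series in the simple roots. Equivalently, for $p$ deep in the negative Weyl chamber,

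$$
\tau(a)=\int_{T_p}a\mu\qquad(a\in\mathcal A).
$$

This is stated in [O1] for $q(s)>1$. It holds for all $q(s)>0$, since the coefficients of both series are Laurent polynomials in the $q(s)^{1/2}$.

We also use two elementary facts about a coset $L$. A nonzero regular function on $L$ is nonzero almost everywhere on $L_p$. A function or distribution on $L_p$ is determined by its pairings with $\mathcal A$, since these include all its Fourier coefficients.

## 2. The trace is a measure

Put $T^h=\{t\in T: t^*\in Wt\}$.

**Lemma 1.** *Let $E\subset T^h$ be compact and $W$-stable. Then $\mathcal Z|_E$ is dense in $C(E)^W$, and $\mathcal A|_E$ is dense in $C(E)$. Hence a complex measure with compact support in $T^h$ is determined by its integrals against $\mathcal A$.*

*Proof.* By (F1), $z^*=\bar z$ on $E$. Since $\mathcal Z$ separates $W$-orbits, Stone–Weierstrass gives the first claim.

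Let $f\in C(E)$ and $\varepsilon>0$. Each orbit in $E$ is finite, so some $a\in\mathcal A$ agrees with $f$ on it. Then $|a-f|<\varepsilon$ on a $W$-stable neighbourhood of that orbit. Cover $E$ by finitely many such neighbourhoods, with corresponding elements $a_j$, and take a subordinate $W$-invariant partition of unity $(\phi_j)$. The function $\sum\phi_ja_j$ is within $\varepsilon$ of $f$. By the first claim it lies in the closure of $\mathcal A|_E$. ∎

**Lemma 2.** *We have $K\subset T^h$. There is a probability measure $\mathfrak X$ on $K$ with $\tau(a)=\int a\,d\mathfrak X$ for all $a\in\mathcal A$, and $K=W\cdot\operatorname{supp}\mathfrak X$.*

*Proof.* Let $\pi$ be a representation as in (F2), with central character $Wt$. The identity $\pi(z^*)=\pi(z)^*$ says that $z(t^*)=z(t)$ for all $z\in\mathcal Z$. So $t\in T^h$.

For $a\in\mathcal A$, the eigenvalues of $\pi(a)$ are values of $a$ on $Wt$. Thus (F2) gives $|\tau(a)|\le\sup_K|a|$. Since $\tau(1)=1$, Lemma 1 and the Riesz theorem give the probability measure $\mathfrak X$. Its image in $W\backslash K$ agrees with $\nu$ on $\mathcal Z$, and so equals $\nu$ by Lemma 1. This proves the last claim. ∎

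Let $\mathcal M$ be the linear span of the translates $w\mathfrak X$, $w\in W$. Its elements are finite measures on $K$.

## 3. Crossing a wall

Let $M\subset L$ be cosets with $\dim M=\dim L-1$. Choose a scalar multiple $z_M$ of a character of $T$ such that $M=\{t\in L:z_M(t)=1\}$. Then $z_M$ is one coordinate of an isomorphism $L\cong\mathbb C^\times\times M$. A factor that vanishes identically on $M$ but not on $L$ restricts on $L$ to $1-z_M^j$, for an integer $j\ne0$. Therefore

$$
\big((z_M-1)^{\,i_M-i_L}\mu^L\big)\big|_M=\kappa\,\mu^M
\quad\text{for some }\kappa\in\mathbb Q^\times. \tag{2}
$$

By the *poles* of a rational function we mean the components of its polar divisor. By (2), the poles of $\mu^L$ are the cosets $M$ as above with $i_M>i_L$, and the order of such a pole is $i_M-i_L$. If $L$ is a flat, so are these poles.

Now let $N\subset L$ be any coset. A factor vanishing identically on $N$ but not on $L$ vanishes on exactly one codimension-one coset $M$ of $L$ containing $N$. So $i_N-i_L=\sum_M(i_M-i_L)$, summed over such $M$. In particular,

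$$
i_N>i_L\quad\Longrightarrow\quad\text{some pole of $\mu^L$ contains }N. \tag{3}
$$

Let $f$ be a rational function on $L$ whose poles $M$ are cosets. Its *walls* are the hyperplanes $\ell(M)\subset\ell(L)$, and its *chambers* are the components of their complement. For $p$ in a chamber, put $F_p(a)=\int_{L_p}af$ for $a\in\mathcal A$.

**Lemma 3.** (i) *$F_p$ depends only on the chamber containing $p$.*

(ii) *Suppose that $p$ lies on exactly one wall, and that the poles $M$ over this wall are simple. For $p_+$ and $p_-$ in the two chambers adjacent to $p$,*

$$
F_{p_+}(a)-F_{p_-}(a)=\sum_M\pm\int_{M_p}a\cdot\big((z_M-1)f\big)\big|_M .
$$

*The sum runs over these poles, and each integrand is regular on $M_p$.*

*Proof.* (i) $F_p(a)$ is the constant term of the Laurent expansion of $af$ over the chamber.

(ii) The poles over the wall are translates of one subtorus, and no other pole meets $L_p$. Choose torus coordinates $(z,t')$ on $L$ in which they are given by $z=\zeta_M$. Then $z_M=(z/\zeta_M)^{\pm1}$ on $L$. By (i), we may take $p_\pm$ close to $p$ and differing from it only in the coordinate $\log|z|$. For fixed $t'$, apply the residue theorem to $af\,dz/(2\pi iz)$ on the resulting annulus. Then integrate over $t'$. ∎

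## 4. Descending to a coset

**Proposition 4.** *Every coset $N$ satisfies $i_N\le\operatorname{codim}N$. If equality holds, then $N$ is a flat, and there are $b\in\mathcal A$ and $m\in\mathcal M$ such that $b\mu^N$ is a nonzero regular function on $N$ and*

$$
\int_{N^t}ab\mu^N=\int ab\,dm\qquad(a\in\mathcal A). \tag{4}
$$

*Proof.* For each flat $M\not\supset N$, choose $b_M\in\mathcal A$ vanishing on $M$ but not identically on $N$. Put $b=\prod_M b_M^n$, where $n$ is the number of denominator factors. Since $N$ is irreducible, $b|_N\ne0$.

For any flat $L\supset N$, the poles of $b\mu^L$ are exactly the poles of $\mu^L$ that contain $N$, with unchanged orders. Distinct translates of a subtorus are disjoint, so **there is only one pole over each wall of $b\mu^L$**.

Call a flat $L\supset N$ *good* if $i_L=\operatorname{codim}L$ and, for every $p$ in a chamber of $b\mu^L$, there is $m\in\mathcal M$ with

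$$
\int_{L_p}ab\mu^L=\int ab\,dm\qquad(a\in\mathcal A).
$$

*Step 1: $T$ is good.* The walls of $b\mu$ are translates of root hyperplanes, and all pass through $c_N$. So each chamber of $b\mu$ contains a translate of a Weyl chamber. It therefore contains a point $wp$ with $w\in W$ and $p$ deep in the negative chamber. By (F3), Lemma 2 and the $W$-invariance of $\mu$,

$$
\int_{T_{wp}}ab\mu=\int ab\,d(w\mathfrak X).
$$

Now apply Lemma 3(i).

*Step 2: if $L$ is good, then every pole $M$ of $\mu^L$ containing $N$ is good.* Let $d=i_M-i_L\ge1$. The function $f=(z_M-1)^{d-1}b\mu^L$ has the same poles as $b\mu^L$, and its pole at $M$ is simple. Take $p\in\ell(M)$ on no other wall of $f$.

Since $L$ is good, both functionals $F_{p_\pm}$ of $f$ have the form $a\mapsto\int a(z_M-1)^{d-1}b\,dm_\pm$ with $m_\pm\in\mathcal M$. By Lemma 3(ii) and (2), a multiple $m$ of $m_+-m_-$ satisfies

$$
\int_{M_p}ab\mu^M=\int a\,(z_M-1)^{d-1}b\,dm\qquad(a\in\mathcal A). \tag{5}
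$$

Replacing $a$ by $a(z_M-1)$ makes the left side zero. By Lemma 1, the measure $(z_M-1)^d\,bm$ is zero. Thus $bm$ is concentrated on $\{z_M=1\}$.

If $d\ge2$, the right side of (5) therefore vanishes for every $a$. This is impossible, since $b\mu^M\ne0$. So $d=1$, which gives $i_M=\operatorname{codim}M$. The allowed points $p$ are dense in $\ell(M)$, so (5) and Lemma 3(i) show that $M$ is good.

*Step 3.* Start with $L=T$. As long as $i_N>i_L$, use (3) and Step 2 to replace $L$ by a smaller good flat. The process ends at a good flat $L\supset N$ with

$$
i_N\le i_L=\operatorname{codim}L\le\operatorname{codim}N .
$$

If $i_N=\operatorname{codim}N$, then $N=L$ is a good flat. The function $b\mu^N$ has no poles, since each would have to contain $N$. We may therefore take $p=c_N$, which gives (4). ∎

**Proposition 5.** *If $N\in\mathcal L$, then $N^t\subset T^h$. With $b$ and $m$ as in (4), we have the equality of measures*

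$$
b\mu^N\sigma_N=b\,m. \tag{6}
$$

*Proof.* By (4), $bm\ne0$. If $h\in\mathcal A$ vanishes on $N$, then $hbm=0$ by (4) and Lemma 1. So $bm$ is supported on $N\cap K$. This shows that, for every affine Hecke algebra, a coset with $i_N=\operatorname{codim}N$ meets $T^h$.

Let $R_N$ be the set of roots that are constant on $N$. Consider the affine Hecke algebra of $(X,R_N,Y,R_N^\vee)$ with the restricted root labels. It has the same torus $T$, and its factors are those of (1) with $\alpha\in R_N$. These include all factors vanishing identically on $N$, so $i_N$ is unchanged. Applying the preceding paragraph to this algebra gives $r\in N$ and $w\in W(R_N)$ with $r^*=wr$.

The element $w$ fixes $T^N$ pointwise and sends $\ell(r)$ to $-\ell(r)$. Hence $\ell(r)\perp\ell(T^N)$, that is, $r\in N^t$. Every point of $N^t$ is then $ru$ with $u\in T^N$ unitary, and

$$
(ru)^*=r^*u=w(ru).
$$

So $N^t\subset T^h$. Now Lemma 1 turns (4) into (6). ∎

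## 5. Proof of the theorem

**Proof of (B).** This is contained in Proposition 4.

**Proof of (C).** Let $L\in\mathcal L$, and apply (6) to $L$. Since $b\ne0$ almost everywhere on $L^t$,

$$
\int|\mu^L|\,d\sigma_L=|m|\big(\{b\ne0\}\big)<\infty .
$$

Suppose that a pole $P$ of $\mu^L$ meets $L^t$. In coordinates $(z_P,t')$ on $L$, the set $L^t$ is $\{|z_P|=1\}\times P_{c_L}$. By (2), for almost every $t'\in P_{c_L}$ the function $\mu^L(\,\cdot\,,t')$ has a pole at $z_P=1$, and so is not integrable on the circle. This contradicts Fubini's theorem. Hence $\mu^L$ is regular on $L^t$.

Suppose that $M^t\subset L^t$, with $M\in\mathcal L$ and $M\ne L$. Taking Zariski closures gives $M\subsetneq L$, so $i_M>i_L$ by (B). By (3), some pole of $\mu^L$ contains $M$. That pole meets $L^t$, a contradiction.

**The formula for $\mathfrak X$.** Let $L\in\mathcal L$ and let $p$ lie in a chamber of $\mu^L$. We claim that $a\mapsto\int_{L_p}a\mu^L$ is a rational linear combination of the functionals $a\mapsto\int_{M^t}a\mu^M$ with $M\in\mathcal L$.

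We use induction on $\dim L$; for points there is nothing to prove. By (2) and (B), each pole of $\mu^L$ is simple and is itself residual. By (C), $c_L$ lies in a chamber. Join $p$ to $c_L$ by a path that crosses the walls one at a time. By Lemma 3 and (2), $\int_{L_p}a\mu^L$ equals $\int_{L^t}a\mu^L$ plus rational multiples of integrals $\int_{M_{p'}}a\mu^M$. Here each $M$ is a smaller residual coset and $p'$ lies in a chamber of $\mu^M$. The claim follows.

Take $L=T$ and $p$ as in (F3). By Proposition 5, all the measures involved are supported in $T^h$. Lemmas 1 and 2 therefore give

$$
\mathfrak X=\sum_{L\in\mathcal L}\kappa_L\,\mu^L\sigma_L,\qquad\kappa_L\in\mathbb Q. \tag{7}
$$

The positive measures $\mathfrak X_c=\mathfrak X|_{T_c}$ form a family as in the theorem.

**Proof of (A) and (S).** The measures $\sigma_L$ are mutually singular: if $L\not\subset M$, then $\sigma_L(M)=0$ while $\sigma_M(M)=1$. So (7) shows that $\operatorname{supp}\mathfrak X_c$ is the union of those $L^t$ with $c_L=c$ and $\kappa_L\ne0$.

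Let $N\in\mathcal L$. If $\kappa_{wN}=0$ for all $w\in W$, then every measure in $\mathcal M$ is singular with respect to $\sigma_N$. This contradicts (6). So $\kappa_{wN}\ne0$ for some $w$, which proves (A). Since $K=W\cdot\operatorname{supp}\mathfrak X$ by Lemma 2, (S) follows.

**Uniqueness.** This step identifies our measures with the distributions $\mathfrak X_c$ of [O3]. Let $(D_c)$ be the difference of two families as in the theorem, and suppose that it is nonzero. Choose $c$ of least norm with $D_c\ne0$.

Let $L\in\mathcal L$ satisfy $c_L\ne c$ and $D_{c_L}\ne0$. Then $c\notin\ell(L)$, because $c_L$ is the unique point of least norm in $\ell(L)$. So some $x\in X$ is constant on $L$ with $\log|x(L)|\ne c(x)$. The function $x-x(L)$ vanishes on $L$ and nowhere on $T_c$.

Let $h$ be the product of these functions, and let $j$ exceed the orders of all the $D_{c'}$. For $c'\ne c$, the function $h$ vanishes on $\operatorname{supp}D_{c'}$, so $h^jD_{c'}=0$. Hence $D_c(h^ja)=0$ for all $a\in\mathcal A$, and so $h^jD_c=0$. Since $h$ has no zero on $T_c$, we get $D_c=0$, a contradiction. ∎

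## 6. Consequences for root systems

Theorems 1.1–1.3 of [O3] follow as they do there. Given a $W$-invariant function $k:R\to\mathbb R$, take $u_\alpha=e^{k_\alpha}$ and $v_\alpha=1$. For $y\in V$, applying (B) to the point $\exp y$ gives

$$
\#\{\alpha:\alpha(y)=k_\alpha\}-\#\{\alpha:\alpha(y)=0\}\le\dim V .
$$

Equality holds for only finitely many $y$, because there are finitely many flats. For each such $y$, Proposition 5 gives $-y\in Wy$. By (C), such a $y$ is not the centre of a residual affine subspace of positive dimension.

## References

Theorem numbers in Opdam's papers refer to the arXiv versions.

[B] E. Bishop, *A generalization of the Stone–Weierstrass theorem*, Pacific J. Math. 11 (1961), 777–783.

[BV] M. Brion and M. Vergne, *Arrangement of hyperplanes I: Rational functions and Jeffrey–Kirwan residue*, Ann. Sci. École Norm. Sup. 32 (1999), 715–741.

[D] J. Dixmier, *$C^*$-algebras*, North-Holland, 1977.

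[HO] G. J. Heckman and E. M. Opdam, *Yang's system of particles and Hecke algebras*, Ann. of Math. 145 (1997), 139–173.

[O1] E. M. Opdam, *A generating function for the trace of the Iwahori–Hecke algebra*, in Studies in Memory of Issai Schur, Progr. Math. 210, Birkhäuser, 2003; arXiv:math/0101006.

[O2] E. M. Opdam, *On the spectral decomposition of affine Hecke algebras*, J. Inst. Math. Jussieu 3 (2004); arXiv:math/0101007.

[O3] E. M. Opdam, *The central support of the Plancherel measure of an affine Hecke algebra*, Moscow Math. J. 7 (2007), 723–741; arXiv:1310.4016.

[O4] E. M. Opdam, *Affine Hecke algebras and the conjectures of Hiraga, Ichino and Ikeda on the Plancherel density*, arXiv:1807.10232.

[OS] E. M. Opdam and M. Solleveld, *Discrete series characters for affine Hecke algebras and their formal degrees*, Acta Math. 205 (2010); arXiv:0804.0026.

[S] M. Solleveld, *Affine Hecke algebras and their representations*, arXiv:2009.03007.
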